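\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=\normalfont(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assN}{Assumption N}
\newtheorem*{assD}{Assumption D}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SP}{\,|\,}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rH}{\mathrm{H}}
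\newcommand{\sgb}[1]{[\![#1]\!]}
\newcommand{\lmb}[1]{(\!(#1)\!)}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dom}{dom}

\title[Square roots with mixed boundary conditions]{A short proof of the $\Leb^p$-estimates for square roots of elliptic systems with mixed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35J47, 47A60. Secondary: 42B20.}
\keywords{Kato square root problem, mixed boundary conditions, Riesz transform, Lipschitz truncation}

\begin{document}

\begin{abstract}
Bechtel determined the exponents $p$ for which the square root of a complex elliptic system with mixed boundary conditions is an isomorphism from $\mathrm{W}^{1,p}_D$ onto $\Leb^p$. We give a simpler proof of this theorem, with the same hypotheses and the same control of constants. For $p<2$, the bounds for the square root and for its inverse both come from one $\Leb^2$-estimate. We need neither a functional calculus nor square functions on $\Leb^p$, and a Lipschitz extension replaces the Calder\'on--Zygmund decomposition for Sobolev functions.
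\end{abstract}

\maketitle

\section{Introduction and main result}

Consider on an open set $O\subseteq\R^d$, $d\ge2$, the elliptic system
\[
Lu=-\sum_{i,j=1}^d\partial_i(a_{ij}\partial_ju)-\sum_{i=1}^d\partial_i(a_{i0}u)+\sum_{j=1}^da_{0j}\partial_ju+a_{00}u
\]
for $\C^m$-valued functions, with bounded measurable complex coefficients. A Dirichlet condition is prescribed on a closed set $D\subseteq\partial O$, and the natural condition on $N\coloneqq\partial O\setminus D$. We write $Su\coloneqq(u,\nabla u)$. The Sobolev space of $\C^m$-valued functions on $O$ that vanish on $D$ is denoted by $\W^{1,p}_D$ and normed by $\|Su\|_p$. Section~\ref{sec:setting} contains the definitions.

Kato's conjecture $\dom(L^{1/2})=\W^{1,2}_D$ was proved on $\R^d$ in~\cite{AHLMT}, and for the sets considered here in~\cite{BEH}. Its $\Leb^p$-version, $1<p<\infty$, consists of the two assertions
\begin{gather*}
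\|L^{1/2}u\|_p\lesssim\|Su\|_p\qquad(u\in\W^{1,p}_D\cap\W^{1,2}_D),\tag{$\rA_p$}\\
L^{-1/2}f\in\W^{1,p}_D\quad\text{and}\quad\|SL^{-1/2}f\|_p\lesssim\|f\|_p\qquad(f\in\Leb^p\cap\Leb^2).\tag{$\rB_p$}
\end{gather*}
When both hold, $L^{1/2}$ extends to an isomorphism $\W^{1,p}_D\to\Leb^p$ and is called a \emph{$p$-isomorphism}. The admissible exponents on $\R^d$ were found by Auscher~\cite{A}. For mixed boundary conditions on bounded domains, real equations were treated in~\cite{ABHR} and complex systems by Egert~\cite{E}. Bechtel~\cite{B} removed the boundedness and interior thickness of $O$ and obtained the exact range.

Two sets of exponents describe this range. Let $\cI(L)$ consist of those $p\in(1,\infty)$ for which
\[
\sgb{p}\coloneqq\sup_{t>0}\|\e^{-tL}\|_{\Leb^p\to\Leb^p}<\infty .
\]
Let $\cL\colon\W^{1,2}_D\to\W^{-1,2}_D$ be the Lax--Milgram isomorphism. Then $\cJ(L)$ consists of those $p\in(1,\infty)$ for which the restriction of $\cL^{-1}$ to $\W^{-1,p}_D\cap\W^{-1,2}_D$ has a bounded extension $\W^{-1,p}_D\to\W^{1,p}_D$. The norm of this extension is denoted by $\lmb{p}$. Both sets contain $2$. Put $p_-(L)\coloneqq\inf\cI(L)$ and $\tilde q_+(L)\coloneqq\sup\cJ(L)$.

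The purpose of this article is a simpler proof of the main result of~\cite{B}.

\begin{theorem}[Bechtel]\label{thm:main}
Suppose that $(O,D)$ satisfies Assumptions~N and~D.
\begin{enumerate}
\item $L^{1/2}$ is a $p$-isomorphism whenever $p_-(L)<r<p<2$, with constants depending on $p$, $r$, $\sgb{r}$. It is a $q$-isomorphism whenever $2<q<r<\tilde q_+(L)$, with constants depending on $q$, $r$, $\lmb{r}$. Beyond this, the constants depend only on $d$, $m$, the geometry and the coefficient bounds.
\item Every $p\in(1,\infty)$ for which $L^{1/2}$ is a $p$-isomorphism satisfies $p_-(L)\le p\le\tilde q_+(L)$.
\item No such $p$ is equal to $p_-(L)$ or to $\tilde q_+(L)$.
\end{enumerate}
\end{theorem}

Most of the difficulty lies in the case $p<2$, where~\cite{B,E} prove the two assertions by different methods. The bound $(\rB_p)$ comes from the weak-type criterion of Blunck and Kunstmann. The bound $(\rA_p)$ needs a second weak-type argument. It uses the $\rH^\infty$-calculus of $L$ on $\Leb^p$, a square function estimate derived from it, and a Calder\'on--Zygmund decomposition whose pieces all belong to $\W^{1,p}_D$. Real interpolation of these spaces then gives the strong bound. Our proof differs in three respects.

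\begin{enumerate}[(1)]
\item A single estimate, Lemma~\ref{lem:key}, gives both $(\rA_p)$ and $(\rB_p)$. The observation behind it is that the bad part of a Sobolev function may be cut up by \emph{characteristic} functions of cubes. Smoothing each piece by the semigroup returns it to $\W^{1,2}_D$, and the sum of the smoothed pieces is handled by the $\Leb^2$ Kato estimate. This removes the $\rH^\infty$-calculus and the square functions.
\item The pieces therefore need neither gradients nor boundary values. Only the good part has to be constructed, and McShane's extension theorem provides it. Integration over the truncation level gives the strong bounds directly.
\item The case $p>2$ and the necessary conditions both rest on Lemma~\ref{lem:BtoH}, which uses analyticity of the semigroup on $\Leb^2$ only. One perturbation argument excludes both endpoints.
\end{enumerate}

Many of the ingredients are known. Smoothing bad functions by the semigroup goes back to Duong and McIntosh~\cite{DM}. For the Riesz transform, Lemma~\ref{lem:key} is in essence the argument of Blunck--Kunstmann~\cite{BK} and Hofmann--Martell~\cite{HM}, as presented in~\cite{A}. Our contribution is to make the same argument prove $(\rA_p)$. Lipschitz truncation is classical~\cite{AF} and also underlies Auscher's decomposition. The pointwise Hardy inequality is due to Haj{\l}asz~\cite{H} and Kinnunen--Martio~\cite{KM}, and Hardy's inequality was brought into the present problem in~\cite{ABHR}. Integration over the level is used in a similar way in~\cite{AB}. Section~\ref{sec:od} and the iteration of Sobolev embeddings in Lemma~\ref{lem:BtoH} follow standard lines~\cite{A,E}. The duality between $\cL$ and the two square roots, and the use of \v{S}ne\u{\i}berg's theorem at the endpoints, are taken from~\cite{B}.

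Besides textbook material we quote four results: the $\Leb^2$ Kato estimate, a Sobolev extension theorem, complex interpolation of the spaces $\W^{1,p}_D$, and \v{S}ne\u{\i}berg's theorem. All four are also inputs in~\cite{B}, and only the first two enter the estimates for $p<2$. No result of~\cite{B} or~\cite{E} is used.

Section~\ref{sec:setting} fixes the setting, Section~\ref{sec:od} treats the semigroup, and Section~\ref{sec:small} contains the main argument. The three parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:extra}, \ref{sec:nec} and~\ref{sec:end}.

\subsection*{Notation}
We write $\Leb^p$ for $\Leb^p(O;\C^n)$ with any $n$, and extend its elements by zero when needed. The $\Leb^2$ inner product is $(\cdot\SP\cdot)$. The exponents $p'$, $p_*$ and, if $p<d$, $p^*$ are given by $\frac1{p'}=1-\frac1p$, $\frac1{p_*}=\frac1p+\frac1d$ and $\frac1{p^*}=\frac1p-\frac1d$. The distance to a set $X$ is $\dist_X$, and $f_B$ is the mean of $f$ over $B$. With $M$ the uncentered maximal operator over open balls of $\R^d$, put $M_sf\coloneqq(M|f|^s)^{1/s}$. Implicit constants depend only on $d$, $m$, the geometry, the coefficient bounds, the exponents involved, and the constants in the hypotheses of the statement at hand.

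\section{Function spaces and the elliptic system}\label{sec:setting}

\subsection{Geometry}
The following two conditions are in force throughout.

\begin{assN}
There exist $\eps\in(0,1]$, $\delta\in(0,\infty]$ and $c>0$ with the following properties, where $N_\delta\coloneqq\{\dist_N<\delta\}$. Whenever $x,y\in O\cap N_\delta$ and $0<|x-y|<\delta$, some curve in $O$ from $x$ to $y$ has length at most $|x-y|/\eps$, and each of its points $z$ satisfies
\[
\dist(z,\partial O\cap N_\delta)\ge\eps\,\frac{|z-x|\,|z-y|}{|x-y|}.
\]
Every component of $O$ whose boundary meets $N$ has diameter at least $c\delta$.
\end{assN}

\begin{assD}
The Hausdorff measure satisfies $\cH^{d-1}(B(x,t)\cap D)\approx t^{d-1}$ for $x\in D$ and $0<t\le\diam D$.
\end{assD}

As in~\cite{B,BEH}, Assumption~D is understood to entail the same comparability for all $t\le1$, see~\cite[Rem.~2.2]{BEH}. Thus $D$ may be empty, but it is not a single point.

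\subsection{Sobolev spaces}
By a \emph{test function} we mean a smooth function $\R^d\to\C^m$ with compact support disjoint from $D$, or its restriction to $O$. The closures of the test functions in the $\mathrm{W}^{1,p}$-norm over $O$ and over $\R^d$ are $\W^{1,p}_D$ and $\W^{1,p}_D(\R^d)$. The antidual of $\W^{1,p'}_D$ is $\W^{-1,p}_D$, and functionals are identified if they agree on test functions. By reflexivity, $\Leb^p\cap\Leb^2$ is dense in $\W^{-1,p}_D$.

\begin{proposition}[{\cite[Thm.~1.2]{BHT}, \cite[Prop.~2.5]{BEH}}]\label{prop:ext}
There is a linear extension operator $\cE$ that is bounded $\Leb^p\to\Leb^p(\R^d)$ and $\W^{1,p}_D\to\W^{1,p}_D(\R^d)$ for all $p\in(1,\infty)$.
\end{proposition}

Hence the Sobolev and Gagliardo--Nirenberg inequalities hold in $\W^{1,p}_D$, with $Su$ in place of $\nabla u$.

\begin{proposition}\label{prop:int}
If $p_0,p_1\in(1,\infty)$, $\theta\in(0,1)$ and $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$, then $[\W^{\pm1,p_0}_D,\W^{\pm1,p_1}_D]_\theta=\W^{\pm1,p}_D$ with equivalent norms.
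\end{proposition}

For $\W^{1,p}_D(\R^d)$ this is contained in~\cite[Thm.~1.2]{BE}, see also~\cite[Sec.~6]{BMMM}. It passes to $O$ by retraction, using $\cE$, and to negative order by duality~\cite[Cor.~4.5.2]{BL}. Compatibility between different exponents is ensured by the next lemma.

\begin{lemma}\label{lem:approx}
Let $1<p\le q<\infty$ and $u\in\W^{1,q}_D$ with $Su\in\Leb^p$. Then one sequence of test functions converges to $u$ in both $\mathrm{W}^{1,p}$ and $\mathrm{W}^{1,q}$. In particular, $u\in\W^{1,p}_D$.
\end{lemma}

\begin{proof}
Let $\eta_R\coloneqq\eta(\cdot/R)$, where $\eta\in\mathrm{C}_0^\infty(\R^d)$ equals $1$ near $0$. Then $\eta_Ru\to u$ in both norms as $R\to\infty$. If test functions $u_n$ tend to $u$ in $\mathrm{W}^{1,q}$, then $\eta_Ru_n\to\eta_Ru$ in both norms by H\"older's inequality.
\end{proof}

\subsection{The elliptic system}
Let $\mathbf{A}\coloneqq(a_{ij})_{i,j=0}^d$ and
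\[
a(u,v)\coloneqq\int_O\mathbf{A}Su\cdot\overline{Sv}\dd x\qquad(u,v\in\W^{1,2}_D).
\]
We assume $\|\mathbf{A}\|_\infty\le\Lambda$ and $\operatorname{Re}a(u,u)\ge\lambda\|Su\|_2^2$, and call $\lambda,\Lambda>0$ the coefficient bounds. The operator $\cL$ is given by $\langle\cL u,v\rangle=a(u,v)$, and $L$ is its part in $\Leb^2$. The adjoint $L^*$ is a system of the same kind with the same bounds. A star, as in $(\rB_p^*)$, marks the corresponding property of $L^*$. From the theory of sectorial forms we have the operator bounds $\|\e^{-tL}\|\le\e^{-\lambda t}$ and $\|L^\sigma\e^{-tL}\|\lesssim t^{-\sigma}$, $\sigma\ge0$, on $\Leb^2$, and
\begin{equation}\label{eq:formula}
L^{-1/2}=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\e^{-tL}\dd t .
\end{equation}

\begin{theorem}[{\cite[Thm.~1.1]{BEH}}]\label{thm:kato}
The domain of $L^{1/2}$ is $\W^{1,2}_D$, and $\|L^{1/2}u\|_2\approx\|Su\|_2$ on this space.
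\end{theorem}

The same is true for $L^*$. Since $\dom(L)$ is dense in $\W^{1,2}_D$, it follows that
\begin{equation}\label{eq:factor}
a(u,v)=\bigl(L^{1/2}u\SP(L^*)^{1/2}v\bigr)\qquad(u,v\in\W^{1,2}_D).
\end{equation}

\section{Off-diagonal estimates}\label{sec:od}

Put $P_0\coloneqq1$, $P_1\coloneqq S$ and $P_2\coloneqq L$, so that $P_k$ has order $k$. We begin with the Gaffney estimates and recall their proof by Davies' method.

\begin{lemma}\label{lem:gaffney}
There is $c=c(\lambda,\Lambda)>0$ such that, for measurable $X,Y\subseteq\R^d$ and $f\in\Leb^2$ vanishing outside $X$,
\[
\|P_k\e^{-tL}f\|_{\Leb^2(Y)}\lesssim t^{-k/2}\e^{-c\dist(X,Y)^2/t}\|f\|_2\qquad(t>0,\ k=0,1,2).
\]
\end{lemma}

\begin{proof}
Let $\mu\ge0$ and $\phi\coloneqq\mu\,(\dist_X\wedge\dist(X,Y))$. Multiplication by $\e^{\pm\phi}$ preserves $\W^{1,2}_D$. The operator $\e^\phi L\e^{-\phi}$ belongs to the form $a_\phi(u,v)\coloneqq a(\e^{-\phi}u,\e^\phi v)$, and
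\[
|a_\phi(u,u)-a(u,u)|\le2\Lambda\mu\|u\|_2\|Su\|_2+\Lambda\mu^2\|u\|_2^2 .
\]
So for some $\beta=\beta(\lambda,\Lambda)\ge1$, both the real part and the modulus of $a_\phi(u,u)+\beta\mu^2\|u\|_2^2$ are comparable to $\|Su\|_2^2+\mu^2\|u\|_2^2$. Thus $K\coloneqq\e^\phi L\e^{-\phi}+\beta\mu^2$ is m-sectorial with an angle independent of $\phi$, and $u\coloneqq\e^{-tK}f$ satisfies
\[
\|u\|_2+t\|Ku\|_2\lesssim\|f\|_2,\qquad\|Su\|_2^2\lesssim|(Ku\SP u)|\lesssim t^{-1}\|f\|_2^2 .
\]
As $\phi=0$ on $X$, we have $\e^{-tL}f=\e^{\beta\mu^2t}\e^{-\phi}u$. Therefore
\[
\|\e^\phi P_k\e^{-tL}f\|_2\lesssim(t^{-k/2}+\mu^k)\e^{\beta\mu^2t}\|f\|_2\lesssim t^{-k/2}\e^{2\beta\mu^2t}\|f\|_2 .
\]
Now use $\phi=\mu\dist(X,Y)$ on $Y$ and choose $\mu=\dist(X,Y)/(4\beta t)$.
\end{proof}

For $1<r<2$ put $\gamma_r\coloneqq d(\frac1r-\frac12)$ and consider the hypercontractivity estimate
\begin{equation*}
\|\e^{-tL}f\|_2\lesssim t^{-\gamma_r/2}\|f\|_r\qquad(t>0,\ f\in\Leb^r\cap\Leb^2).\tag{$\rH_r$}
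\end{equation*}
We will only use it through the following local consequence.

\begin{lemma}\label{lem:cube}
Assume $(\rH_r)$, and let $r<q<2$ and $k\in\{0,1,2\}$. Let $Q$ be a cube of side length $\ell$, and let $f,\varphi\in\Leb^2$ with $f=0$ outside $Q$. If $t\ge\ell^2$, or if $t>0$ and $\varphi=0$ on $\{\dist_Q<\ell\}$, then
\[
|(P_k\e^{-tL}f\SP\varphi)|\lesssim\ell^{-k}\Bigl(\frac t{\ell^2}\Bigr)^{d/4}\|f\|_q\,|Q|^{1/q'}\inf_QM_2\varphi .
\]
\end{lemma}

\begin{proof}
The operator $P_k\e^{-tL}=P_k\e^{-tL/2}\e^{-tL/2}$ has norm $\lesssim t^{-(k+\gamma_r)/2}$ from $\Leb^r$ to $\Leb^2$. Riesz--Thorin interpolation with Lemma~\ref{lem:gaffney} gives, with a new $c>0$,
\[
\|P_k\e^{-tL}f\|_{\Leb^2(Y)}\lesssim t^{-(k+\gamma_q)/2}\e^{-4c\dist(Q,Y)^2/t}\|f\|_q .
\]
Split $\R^d$ into $Y_0\coloneqq\{\dist_Q<\ell\}$ and $Y_j\coloneqq\{2^{j-1}\ell\le\dist_Q<2^j\ell\}$, $j\ge1$. We have $\|\varphi\|_{\Leb^2(Y_j)}\lesssim(2^j\ell)^{d/2}\inf_QM_2\varphi$. With $\tau\coloneqq t/\ell^2$ this yields
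\[
|(P_k\e^{-tL}f\SP\varphi)|\lesssim\ell^{-k-\gamma_q+d/2}\|f\|_q\inf_QM_2\varphi\cdot\tau^{-(k+\gamma_q)/2}\sum_{j\ge0}2^{jd/2}\e^{-c4^j/\tau}.
\]
The exponential factor is allowed for $j=0$ because either $\tau\ge1$ or $Y_0$ does not contribute. The sum is $\lesssim\tau^{d/4}\e^{-c/(2\tau)}$, the function $\tau^{-(k+\gamma_q)/2}\e^{-c/(2\tau)}$ is bounded, and $\ell^{d/2-\gamma_q}=|Q|^{1/q'}$.
\end{proof}

\begin{lemma}\label{lem:IH}
Let $1<r<2$. If $r\in\cI(L)$, then $(\rH_r)$ holds with a constant controlled by $\sgb{r}$. Conversely, $(\rH_r)$ implies $(r,2)\subseteq\cI(L)$.
\end{lemma}

\begin{proof}
The first claim is Nash's argument. Let $\|f\|_r=1$, $u(t)\coloneqq\e^{-tL}f$, $y\coloneqq\|u\|_2^2$ and $\gamma\coloneqq\gamma_r$. The Gagliardo--Nirenberg inequality $\|u\|_2^{1+\gamma}\lesssim\|Su\|_2^\gamma\|u\|_r$ gives
\[
-y'=2\operatorname{Re}a(u,u)\gtrsim\sgb{r}^{-2/\gamma}y^{1+1/\gamma}.
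\]
Thus $(y^{-1/\gamma})'\gtrsim\sgb{r}^{-2/\gamma}$ as long as $y>0$, and so $y(t)\lesssim\sgb{r}^2t^{-\gamma}$.

For the converse, let $q\in(r,2)$, $f\in\Leb^q\cap\Leb^2$ and $\varphi\in\Leb^{q'}\cap\Leb^2$. Sum Lemma~\ref{lem:cube} over a grid of cubes of side length $\sqrt t$. Since $q'>2$, we obtain
\[
|(\e^{-tL}f\SP\varphi)|\lesssim\sum_Q\|f\|_{\Leb^q(Q)}\|M_2\varphi\|_{\Leb^{q'}(Q)}\lesssim\|f\|_q\|\varphi\|_{q'}.\qedhere
\]
\end{proof}

\section{Both bounds when \texorpdfstring{$p<2$}{p<2}}\label{sec:small}

This section proves the following result.

\begin{proposition}\label{prop:small}
Assume $(\rH_r)$ for some $r\in(1,2)$. Then $(\rB_p)$ holds for $r<p<2$, and $(\rA_p)$ holds for $r_*\vee1<p<2$.
\end{proposition}

To treat the two bounds together, put
\[
T_k\coloneqq P_{k+1}L^{-1/2}\qquad(k=0,1).
\]
Thus $T_0=SL^{-1/2}$ with domain $\Leb^2$, and $T_1=L^{1/2}$ with domain $\W^{1,2}_D$. Theorem~\ref{thm:kato} says that
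\begin{equation}\label{eq:L2}
\|T_ku\|_2\lesssim\|P_ku\|_2\qquad(u\in\dom(T_k)),
\end{equation}
and we want the same inequality in $\Leb^p$.

Given an open set $\Omega\subseteq\R^d$ of finite measure, we write $F\coloneqq\R^d\setminus\Omega$ and $\rho\coloneqq\dist_F$. The \emph{Whitney cubes} $Q$ of $\Omega$ partition $\Omega$ up to a null set and satisfy $\diam Q\le\dist(Q,F)\le4\diam Q$, see~\cite[Ch.~VI]{St}. Their side lengths are denoted by $\ell_Q$.

\subsection{An estimate away from the support}

\begin{lemma}\label{lem:key}
Assume $(\rH_r)$, and let $r<q<2$, $k\in\{0,1\}$ and $\alpha>0$. Let $\Omega$ be open and of finite measure. Suppose that $b\in\dom(T_k)$ vanishes on $F$, that $\rho^{-k}b\in\Leb^2(\Omega)$, and that
\begin{equation}\label{eq:bad}
\|b\|_{\Leb^q(Q)}\lesssim\alpha\,\ell_Q^k\,|Q|^{1/q}\qquad\text{for all Whitney cubes $Q$ of $\Omega$.}
\end{equation}
Then $\|T_kb\|_{\Leb^2(F)}\lesssim\alpha|\Omega|^{1/2}$, with a constant independent of $\|\rho^{-k}b\|_{\Leb^2(\Omega)}$.
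\end{lemma}

\begin{proof}
The weak type $(1,1)$ of $M$ gives Kolmogorov's inequality
\begin{equation}\label{eq:kolm}
\sum_Q|Q|\inf_QM_2\varphi\le\int_\Omega M_2\varphi\lesssim\int_0^\infty|\Omega|\wedge\frac{\|\varphi\|_2^2}{s^2}\dd s=2|\Omega|^{1/2}\|\varphi\|_2 .
\end{equation}

\textbf{Step 1}: Reduction to finitely many cubes. Let $\eps>0$. From now on, sums run over the finitely many Whitney cubes with $\ell_Q^2\ge\eps$. Put $b_Q\coloneqq\one_Qb$ and $b_\eps\coloneqq\sum_Qb_Q$. On the omitted cubes we have $\rho\lesssim\sqrt\eps$. By~\eqref{eq:L2}, Lemma~\ref{lem:gaffney} and dominated convergence,
\[
\|T_k\e^{-\eps L}(b-b_\eps)\|_2\lesssim\eps^{-k/2}\|b-b_\eps\|_2\lesssim\|\rho^{-k}(b-b_\eps)\|_{\Leb^2(\Omega)}\to0\qquad(\eps\to0).
\]
Moreover, $T_k\e^{-\eps L}b\to T_kb$ in $\Leb^2$. So it suffices to estimate $T_k\e^{-\eps L}b_\eps$ on $F$, uniformly in $\eps$. Split $\e^{-\eps L}b_\eps=v+\sum_Qw_Q$, where
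\[
w_Q\coloneqq\e^{-\eps L}(1-\e^{-\ell_Q^2L})^d\,b_Q,\qquad v\coloneqq\sum_Q\sum_{n=1}^d(-1)^{n+1}\binom dn\e^{-(\eps+n\ell_Q^2)L}b_Q .
\]

\textbf{Step 2}: The smoothed pieces. The times that occur in $v$ lie between $\ell_Q^2$ and $(d+1)\ell_Q^2$. Hence Lemma~\ref{lem:cube}, \eqref{eq:bad} and~\eqref{eq:kolm} give, for every $\varphi\in\Leb^2$,
\[
|(P_kv\SP\varphi)|\lesssim\alpha\sum_Q|Q|\inf_QM_2\varphi\lesssim\alpha|\Omega|^{1/2}\|\varphi\|_2 .
\]
Since $v\in\dom(L)\subseteq\dom(T_k)$, we conclude from~\eqref{eq:L2} that $\|T_kv\|_2\lesssim\alpha|\Omega|^{1/2}$.

\textbf{Step 3}: The remainders. Formula~\eqref{eq:formula} and a change of variables give
\begin{gather*}
T_kw_Q=\ell_Q\int_0^\infty\omega(s)\,P_{k+1}\e^{-(\eps+s\ell_Q^2)L}b_Q\dd s,\\
\omega(s)\coloneqq\frac1{\sqrt\pi}\sum_{n=0}^d(-1)^n\binom dn\frac{\one_{(n,\infty)}(s)}{\sqrt{s-n}} .
\end{gather*}
The function $\omega$ is integrable on $(0,2d)$. For $s\ge2d$ it is a $d$-th difference of $(\pi s)^{-1/2}$, so $|\omega(s)|\lesssim s^{-d-1/2}$. Now let $\varphi\in\Leb^2$ vanish outside $F$. Then $\varphi=0$ on $\{\dist_Q<\ell_Q\}$, and Lemma~\ref{lem:cube} applies at all times. With~\eqref{eq:bad} and $\eps\le\ell_Q^2$ it yields
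\[
|(T_kw_Q\SP\varphi)|\lesssim\alpha|Q|\inf_QM_2\varphi\int_0^\infty|\omega(s)|(1+s)^{d/4}\dd s\lesssim\alpha|Q|\inf_QM_2\varphi .
\]
Summing and using~\eqref{eq:kolm}, we get $\|\sum_QT_kw_Q\|_{\Leb^2(F)}\lesssim\alpha|\Omega|^{1/2}$.
\end{proof}

\subsection{Lipschitz truncation}
For $k=1$, the function $b$ is supplied by the next lemma.

\begin{lemma}\label{lem:trunc}
Let $1<s<2$, $1\le q\le s^*$ and $\alpha>0$. For $U\in\W^{1,2}_D(\R^d)$ put $G\coloneqq M_s(SU)$ and $\Omega\coloneqq\{G>\alpha\}$. Then $U=g+b$ with $g,b\in\W^{1,2}_D(\R^d)$ such that
\[
|Sg|\lesssim G\wedge\alpha\quad\text{and}\quad|b|\lesssim\rho\,G\quad\text{almost everywhere,}
\]
and $b$ satisfies~\eqref{eq:bad} with $k=1$.
\end{lemma}

\begin{proof}
The function $G$ is lower semicontinuous and belongs to $\Leb^2(\R^d)$, so $\Omega$ is open and has finite measure. By Poincar\'e's inequality, $|U_{B(x,t')}-U_{B(x,t)}|\lesssim tG(x)$ for $t/2\le t'\le t$. Hence these means converge as $t\to0$ wherever $G(x)<\infty$, and we take the limit as the value $U(x)$. Then $|U(x)|\le G(x)$. Telescoping and the Sobolev--Poincar\'e inequality on $B(x,2t)$ give
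\begin{equation}\label{eq:poincare}
\Bigl(\fint_B|U-U(x)|^q\Bigr)^{1/q}\lesssim t\,G(x)\qquad\text{for every ball $B\ni x$ of radius $t$.}
\end{equation}
In particular, $|U(x)-U(y)|\lesssim\alpha|x-y|$ for $x,y\in F$.

\textbf{Step 1}: The pointwise Hardy inequality. Suppose $D\ne\emptyset$. For balls $B$ centered in $D$ of radius $t\le\frac14$ we claim
\begin{equation}\label{eq:hardy}
|U_B|^s\lesssim t^s\fint_B|\nabla U|^s .
\end{equation}
By density we may assume that $U$ is a test function. Fix $\sigma\in(1,s)$ and let $y\in B\cap D$. Since $U(y)=0$, the potential estimate~\cite[Lem.~7.16]{GT} and H\"older's inequality give
\[
|U_B|^s\lesssim\Bigl(\int_B\frac{|\nabla U(x)|}{|x-y|^{d-1}}\dd x\Bigr)^s\lesssim t^{s-\sigma}\int_B\frac{|\nabla U(x)|^s}{|x-y|^{d-\sigma}}\dd x .
\]
Integrate in $y$ with respect to $\cH^{d-1}$. Assumption~D yields $\cH^{d-1}(B\cap D)\gtrsim t^{d-1}$ and, on summing over dyadic annuli around $x\in B$,
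\[
\int_{B\cap D}|x-y|^{\sigma-d}\dd\cH^{d-1}(y)\lesssim\sum_{j\ge0}(2^{-j}t)^{\sigma-1}\lesssim t^{\sigma-1}.
\]
This proves~\eqref{eq:hardy}.

It follows that $|U(x)|\lesssim\alpha\dist_D(x)$ for all $x\in F$. If $\dist_D(x)\ge\frac14$, this holds because $|U(x)|\le\alpha$. Otherwise apply~\eqref{eq:poincare} and~\eqref{eq:hardy} to $B(z,t)$, where $z\in D$ is nearest to $x$, and let $t\downarrow\dist_D(x)$.

\textbf{Step 2}: The good part. By the above, the function that equals $U$ on $F$ and $0$ on $D$ is well defined on $F\cup D$, bounded by $\alpha$, and Lipschitz with constant $\lesssim\alpha$. Extend its real components to $\R^d$ by McShane's theorem and truncate them at $\pm\alpha$. The resulting function $g$ satisfies $|Sg|\lesssim\alpha$. Since $g=U$ on $F$, we also have $|Sg|=|SU|\le G$ almost everywhere on $F$. Thus $|Sg|\lesssim G\wedge\alpha\in\Leb^2(\R^d)$.

Each real component $h$ of $g$ is Lipschitz, square integrable and zero on $D$. Therefore $(h-\eps)^+-(h+\eps)^-$ has compact support disjoint from $D$, and it tends to $h$ in $\mathrm{W}^{1,2}$ as $\eps\to0$. Mollifying, we see that $g\in\W^{1,2}_D(\R^d)$.

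\textbf{Step 3}: The bad part. The function $b\coloneqq U-g$ vanishes on $F$, and
\[
|b(x)|\lesssim|U(x)-U(y)|+\alpha|x-y|\qquad(y\in F).
\]
For $x\in\Omega$ with $G(x)<\infty$, take $y$ nearest to $x$. Then~\eqref{eq:poincare}, used at $x$ and at $y$, gives $|b(x)|\lesssim\rho(x)(G(x)+\alpha)\lesssim\rho(x)G(x)$. For a Whitney cube $Q$, take $y$ nearest to $Q$ and a ball of radius comparable to $\ell_Q$ that contains $Q$ and $y$. Then~\eqref{eq:poincare} at $y$ gives~\eqref{eq:bad}.
\end{proof}

\subsection{Integration over the level}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
In each case we choose a maximal function $G$ and, for every $\alpha>0$, a splitting $u=g+b$ adapted to $\Omega\coloneqq\{G>\alpha\}$.

For $(\rB_p)$, let $k=0$ and $u\in\Leb^p\cap\Leb^2$. Pick $q\in(r,p)$ and put $G\coloneqq M_qu$, $g\coloneqq\one_Fu$ and $b\coloneqq\one_\Omega u$. Condition~\eqref{eq:bad} holds because each Whitney cube lies in a ball of comparable size that meets $F$.

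For $(\rA_p)$, let $k=1$ and $u\in\W^{1,p}_D\cap\W^{1,2}_D$. Since $r_*\vee1<p$, there are $q\in(r,2)$ and $s\in(1,p)$ with $q\le s^*$. Take $G$, $g$, $b$ from Lemma~\ref{lem:trunc} with $U\coloneqq\cE u$, and restrict $g$ and $b$ to $O$.

In both cases $G\in\Leb^2(\R^d)$, $\|G\|_{\Leb^p(\R^d)}\lesssim\|P_ku\|_p$ and $|P_kg|\lesssim G\wedge\alpha$, and $b$ satisfies the hypotheses of Lemma~\ref{lem:key}. That lemma and~\eqref{eq:L2} give
\[
|\{|T_ku|>\alpha\}|\le|\Omega|+\frac2{\alpha^2}\Bigl(\|T_kg\|_2^2+\|T_kb\|_{\Leb^2(F)}^2\Bigr)\lesssim\frac1{\alpha^2}\int_{\R^d}(G\wedge\alpha)^2\dd x .
\]
Multiply by $\alpha^{p-1}$ and integrate. As $p<2$,
\[
\|T_ku\|_p^p\lesssim\int_{\R^d}\int_0^\infty\alpha^{p-3}(G\wedge\alpha)^2\dd\alpha\dd x=\Bigl(\frac1p+\frac1{2-p}\Bigr)\int_{\R^d}G^p\dd x\lesssim\|P_ku\|_p^p .
\]
For $k=0$, Lemma~\ref{lem:approx} now shows that $L^{-1/2}u\in\W^{1,p}_D$.
\end{proof}

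\section{Extrapolation}\label{sec:extra}

Two lemmas prepare the case $p>2$. The first is a converse to Proposition~\ref{prop:small}.

\begin{lemma}\label{lem:BtoH}
Assume $(\rB_p)$. If $p<2$, then $(\rH_p)$ holds. If $p\ge2$, then $(\rH^*_{q'})$ holds for all $q\in(2,\infty)$ with $q_*\le p$.
\end{lemma}

\begin{proof}
By interpolation, $(\rB_s)$ holds for all $s$ between $2$ and $p$. For those $s$ that are less than $d$, the Sobolev inequality gives
\begin{equation}\label{eq:gain}
\|L^{-1/2}f\|_{s^*}\lesssim\|f\|_s\qquad(f\in\Leb^s\cap\Leb^2).
\end{equation}

Let $p\ge2$. Write $\gamma_{q'}=d(\frac12-\frac1q)=n+\theta$ with an integer $n\ge0$ and $\theta\in[0,1)$. Define $q_0,\dots,q_n=q$ by $d(\frac12-\frac1{q_j})=j+\theta$. For $j<n$ we have $2\le q_j\le p$ and $q_j^*=q_{j+1}$. Put $v\coloneqq L^{n/2}\e^{-tL}f$ with $f\in\Leb^2$. Apply~\eqref{eq:gain} $n$ times, then the Gagliardo--Nirenberg inequality and Theorem~\ref{thm:kato}, to find
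\[
\|\e^{-tL}f\|_q\lesssim\|v\|_{q_0}\lesssim\|v\|_2^{1-\theta}\|L^{1/2}v\|_2^\theta\lesssim t^{-(n+\theta)/2}\|f\|_2 .
\]
The dual estimate is $(\rH^*_{q'})$.

If $p<2$, define the $q_j$ in the same way with $q\coloneqq p'$. The dual of~\eqref{eq:gain} with $s=q_{j+1}'\in[p,2)$ says that $(L^*)^{-1/2}$ is bounded from $\Leb^{q_j}$ to $\Leb^{q_{j+1}}$. So the computation above applies to $L^*$ and gives $(\rH_p)$.
\end{proof}

\begin{lemma}\label{lem:dual}
Assume $(\rB_p)$ for some $p\ge2$, and let $q\in(2,\infty)$ satisfy $q_*<p$. Then $(\rA_q)$ holds. Moreover, $(\rB_q)$ holds if and only if $q\in\cJ(L)$, and in that case its constant is $\lesssim\lmb{q}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:BtoH}, applied with an exponent slightly larger than $q$, gives $(\rH^*_r)$ for some $r<q'$. Hence $(\rA^*_{q'})$ and $(\rB^*_{q'})$ hold by Proposition~\ref{prop:small}. We claim that
\begin{equation}\label{eq:equiv}
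\|L^{1/2}u\|_q\approx\|\cL u\|_{\W^{-1,q}_D}\qquad(u\in\W^{1,2}_D),
\end{equation}
where each side is finite if the other is. Indeed, for test functions $v$, identity~\eqref{eq:factor} and $(\rA^*_{q'})$ give
\[
|\langle\cL u,v\rangle|=|(L^{1/2}u\SP(L^*)^{1/2}v)|\lesssim\|L^{1/2}u\|_q\|Sv\|_{q'} .
\]
Conversely, for $h\in\Leb^{q'}\cap\Leb^2$, identity~\eqref{eq:factor}, Lemma~\ref{lem:approx} and $(\rB^*_{q'})$ give
\[
|(L^{1/2}u\SP h)|=|\langle\cL u,(L^*)^{-1/2}h\rangle|\lesssim\|\cL u\|_{\W^{-1,q}_D}\|h\|_{q'} .
\]
This proves~\eqref{eq:equiv}.

By H\"older's inequality the right side of~\eqref{eq:equiv} is at most $\Lambda\|Su\|_q$, so $(\rA_q)$ holds. Next, $(\rB_q)$ says that every $u\in\W^{1,2}_D$ for which the left side is finite lies in $\W^{1,q}_D$, with norm controlled by that side. The condition $q\in\cJ(L)$ says the same about the right side. So the two are equivalent.
\end{proof}

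\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Let $p_-(L)<r<p<2$. Then $r\in\cI(L)$ by the Riesz--Thorin theorem. Lemma~\ref{lem:IH} and Proposition~\ref{prop:small} give $(\rA_p)$ and $(\rB_p)$ with the stated constants.

Let $2<q<r<\tilde q_+(L)$. By Proposition~\ref{prop:int} we have $[2,r]\subseteq\cJ(L)$, and for $s\in(2,r)$ the number $\lmb{s}$ is controlled in terms of $s$, $r$ and $\lmb{r}$. Choose $2=p_0<p_1<\dots<p_d=q$ with equally spaced reciprocals. Then $(p_{j+1})_*<p_j$. We know $(\rB_2)$ from Theorem~\ref{thm:kato}, and by Lemma~\ref{lem:dual} each $(\rB_{p_j})$ implies $(\rA_{p_{j+1}})$ and $(\rB_{p_{j+1}})$. After $d$ steps we arrive at $(\rA_q)$ and $(\rB_q)$, again with the stated constants.
\end{proof}

\section{Necessity}\label{sec:nec}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
Assume $(\rB_p)$, and recall that $p_-(L)\le2\le\tilde q_+(L)$. If $p<2$, then Lemma~\ref{lem:BtoH} gives $(\rH_p)$, and Lemma~\ref{lem:IH} gives $p_-(L)\le p$. If $p>2$, then Lemma~\ref{lem:dual} with $q=p$ gives $p\in\cJ(L)$, and so $p\le\tilde q_+(L)$.
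\end{proof}

\section{The endpoints}\label{sec:end}

We use \v{S}ne\u{\i}berg's theorem~\cite{Sn} in the following form, see~\cite[Thm.~8.1]{KMM}.

\begin{proposition}\label{prop:sneiberg}
Let $T$ be a bounded linear map between interpolation couples $(X_0,X_1)$ and $(Y_0,Y_1)$ of complex Banach spaces, and denote the complex interpolation spaces by $X_\theta$ and $Y_\theta$. Suppose that $T\colon X_{\theta_0}\to Y_{\theta_0}$ is invertible for some $\theta_0\in(0,1)$. Then $T\colon X_\theta\to Y_\theta$ is invertible for all $\theta$ near $\theta_0$, and the two inverses agree on $Y_\theta\cap Y_{\theta_0}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(iii)]
Let $L^{1/2}$ be a $p$-isomorphism. We show that $p_-(L)<p<\tilde q_+(L)$.

First, $(\rA_q)$ holds for all $q$ in some interval $[p_0,p_1]$ with $1<p_0<p<p_1<\infty$. For $p<2$ this follows from Lemma~\ref{lem:BtoH} and Proposition~\ref{prop:small}, since $p_*\vee1<p$. For $p>2$ it follows from Lemma~\ref{lem:dual}. For $p=2$ the same lemma covers the exponents above $2$. Those below $2$ are covered by Proposition~\ref{prop:small}, because $(\rB_2^*)$ and Lemma~\ref{lem:BtoH} for $L^*$ give $(\rH_r)$ for some $r<2$.

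By Lemma~\ref{lem:approx}, the extensions of $L^{1/2}$ to the spaces $\W^{1,q}_D$, $q\in[p_0,p_1]$, agree on intersections. So Propositions~\ref{prop:int} and~\ref{prop:sneiberg} apply. For $q$ near $p$, the extension $\W^{1,q}_D\to\Leb^q$ is invertible, and its inverse coincides with $L^{-1/2}$ on $\Leb^q\cap\Leb^p\cap\Leb^2$. If $q<p\le2$ or $2\le p<q$, this intersection equals $\Leb^q\cap\Leb^2$, and so $L^{1/2}$ is a $q$-isomorphism.

Part~(ii) now gives $p_-(L)<p$ when $p\le2$, and $p<\tilde q_+(L)$ when $p\ge2$. In the remaining cases these inequalities follow from $p_-(L)\le2\le\tilde q_+(L)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi and N.~Fusco, \emph{An approximation lemma for $W^{1,p}$ functions}, in: Material Instabilities in Continuum Mechanics, Oxford Univ. Press, 1988, 1--5.

\bibitem{A} P.~Auscher, \emph{On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\R^n$ and related estimates}, Mem. Amer. Math. Soc. \textbf{186} (2007), no.~871.

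\bibitem{ABHR} P.~Auscher, N.~Badr, R.~Haller-Dintelmann and J.~Rehberg, \emph{The square root problem for second order, divergence form operators with mixed boundary conditions on $L^p$}, J. Evol. Equ. \textbf{15} (2015), 165--208.

\bibitem{AB} P.~Auscher and B.~Ben Ali, \emph{Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials}, Ann. Inst. Fourier \textbf{57} (2007), 1975--2013.

\bibitem{AHLMT} P.~Auscher, S.~Hofmann, M.~Lacey, A.~McIntosh and Ph.~Tchamitchian, \emph{The solution of the Kato square root problem for second order elliptic operators on $\R^n$}, Ann. of Math. (2) \textbf{156} (2002), 633--654.

\bibitem{B} S.~Bechtel, \emph{$L^p$-estimates for the square root of elliptic systems with mixed boundary conditions~II}, arXiv:2201.09561.

\bibitem{BHT} S.~Bechtel, R.~M.~Brown, R.~Haller-Dintelmann and P.~Tolksdorf, \emph{Extendability of functions with partially vanishing trace}, arXiv:1910.06009.

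\bibitem{BE} S.~Bechtel and M.~Egert, \emph{Interpolation theory for Sobolev functions with partially vanishing trace on irregular open sets}, J. Fourier Anal. Appl. \textbf{25} (2019), 2733--2781.

\bibitem{BEH} S.~Bechtel, M.~Egert and R.~Haller-Dintelmann, \emph{The Kato square root problem on locally uniform domains}, Adv. Math. \textbf{375} (2020), 107410.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{BK} S.~Blunck and P.~C.~Kunstmann, \emph{Calder\'on--Zygmund theory for non-integral operators and the $H^\infty$ functional calculus}, Rev. Mat. Iberoam. \textbf{19} (2003), 919--942.

\bibitem{BMMM} K.~Brewster, D.~Mitrea, I.~Mitrea and M.~Mitrea, \emph{Extending Sobolev functions with partially vanishing traces from locally $(\eps,\delta)$-domains and applications to mixed boundary problems}, J. Funct. Anal. \textbf{266} (2014), 4314--4421.

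\bibitem{DM} X.~T.~Duong and A.~McIntosh, \emph{Singular integral operators with non-smooth kernels on irregular domains}, Rev. Mat. Iberoam. \textbf{15} (1999), 233--265.

\bibitem{E} M.~Egert, \emph{$L^p$-estimates for the square root of elliptic systems with mixed boundary conditions}, J. Differential Equations \textbf{265} (2018), 1279--1323.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{H} P.~Haj{\l}asz, \emph{Pointwise Hardy inequalities}, Proc. Amer. Math. Soc. \textbf{127} (1999), 417--423.

\bibitem{HM} S.~Hofmann and J.~M.~Martell, \emph{$L^p$ bounds for Riesz transforms and square roots associated to second order elliptic operators}, Publ. Mat. \textbf{47} (2003), 497--515.

\bibitem{KMM} N.~Kalton, S.~Mayboroda and M.~Mitrea, \emph{Interpolation of Hardy--Sobolev--Besov--Triebel--Lizorkin spaces and applications to problems in partial differential equations}, Contemp. Math. \textbf{445} (2007), 121--177.

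\bibitem{KM} J.~Kinnunen and O.~Martio, \emph{Hardy's inequalities for Sobolev functions}, Math. Res. Lett. \textbf{4} (1997), 489--500.

\bibitem{Sn} I.~Ya.~\v{S}ne\u{\i}berg, \emph{Spectral properties of linear operators in interpolation families of Banach spaces}, Mat. Issled. \textbf{9} (1974), 214--229.

\bibitem{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

\end{thebibliography}

\end{document}
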